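\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ak}{\langle\kappa\rangle}

\title{An Explicit Formula for the $p$-adic $L$-functions\\ of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Iwasawa main conjecture describes the zeros of the $p$-adic $L$-functions of a totally real field, but leaves a unit power series undetermined. We show, for every totally real field and every odd $p$, that the zeros and the unit can both be computed from the \emph{prime-to-$p$} parts of the class groups and the groups $K_2$ in the cyclotomic tower. The zeros are given by an explicit formula in the style of Riemann and Weil, in which the primes are those dividing the orders of these groups. The unit is given by a $p$-adic integral, up to a factor $c(1+T)^a$. We deduce a formula for every logarithmic derivative of order at least two, and a formula for the logarithm of Gross's regulator.
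\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field, $p$ an odd prime and $\chi$ a totally odd character of $F$. When $\chi(\fp)=1$ for some $\fp\mid p$, the function $L_p(s,\chi\omega)$ vanishes at $s=0$. Gross \cite{Gross} predicted its leading term, and his formula was proved by Dasgupta--Kakde--Ventullo \cite{DKV}. Much subsequent work has aimed to make statements of this kind exact. Honnor \cite{H1} compared two analytic formulas for the Gross--Stark unit over cubic fields, and Dasgupta--Honnor--Spie\ss\ \cite{DHS} did so in all degrees. The formulas themselves are the subject of \cite{DK2} and \cite{H2}, and \cite{RX} applies the first derivative to Hilbert's twelfth problem.

These results concern one Taylor coefficient. For the whole function we have the main conjecture, proved by Wiles \cite{Wiles}. Write the Iwasawa series as $P\cdot U$, where $P$ accounts for the zeros and poles and $U$ is a constant times a unit power series. Wiles identifies $P$ in terms of a $p$-adic Galois module $V$, and his theorem says nothing about the non-constant part of $U$. The equivariant refinements are also statements about ideals, so they share this ambiguity. Yet $U$ enters every Taylor coefficient of $L_p$.

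In this paper we find the missing information in the parts of the class groups which Iwasawa theory usually discards. Let $\G$ be the Galois group over $F$ of a CM cyclotomic tower containing $\mu_{p^\infty}$, and $\kappa$ the cyclotomic character. For a finite order character $\theta$ of $\G$, a composition factor of the $\theta^{-1}$-part of the class group is a prime $\fl$ of a cyclotomic field. We give it the weight $h^{-1}\log_p(x/\bar x)$, where $\fl^h=(x)$. Summing these weights over the composition factors of order prime to $p$, and then over $\theta$ against $\theta(g)^{-1}$, produces a function $\Psi_0(g)$. The groups $K_2$ produce a function $\Psi_1(g)$. Our first result (Theorem \ref{zeros}) is that the sums converge for $g$ of infinite order, that they are differentiable, and that
\[
\Tr(g\mid V)=1+\frac{\partial\Psi_1(g)-\kappa(g)\,\partial\Psi_0(g)}{1-\kappa(g)^{-2}} .
\]
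The left side is a sum over zeros, the $1$ comes from the pole, and the rest is a sum over primes $\ell\neq p$. No $L$-function appears in the statement. In particular, the prime-to-$p$ parts of these groups determine the $\lambda$-invariant and the characteristic polynomial of $V$.

Our second result (Theorem \ref{unit}) is that the tails of the same two series define a measure, and that integration against it gives $(d/ds)^k\log_pU$ for all $k\geq2$ and all $s$. This supplies the unit in the main conjecture up to a factor $c(1+T)^a$. It leads to a formula for the logarithm of Gross's regulator (Corollary \ref{gross}) and to a characterisation of the $p$-adic $L$-function that makes no reference to complex $L$-values (Theorem \ref{unique}).

The results are unconditional, but they have limits. We use the main conjecture at $p$ and at almost all $\ell\ne p$, so we do not obtain a new proof of it. The numbers $c$ and $a$ cannot be recovered by this method, as the appendix shows. Hence we prove nothing about the $\mu$-invariant, or about the conjectural relation \cite{KY} between the first derivative and $p$-adic CM periods.

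The closest earlier work that we know is on the $p$-adic convergence of prime-to-$p$ class numbers in towers, due to Sinnott and Kisilevsky \cite{Kis} and to Ozaki \cite{Oz}, who also relates the limits to the orders of $K_2$. Those results use the orders of the groups, whereas we use their composition factors as Galois modules. Theorem \ref{unique} is akin to Hida's rigidity lemma \cite{Hida} for power series whose values at roots of unity are roots of unity. A different rigidity phenomenon, for Euler systems, is found in \cite{BBDS}.

\subsection{Summary of proof}

An element $\alpha$ of a cyclotomic field is not determined by its ideal, but $\alpha/\bar\alpha$ is determined up to a root of unity. The class groups give the ideal of $L(\theta,0)$. They therefore give the ratio of the values of the $p$-adic $L$-function at $\theta$ and $\theta^{-1}$. In the same way $K_2$ gives the ratio of its values at $\theta\kappa$ and $\theta^{-1}\kappa$. So we know how the function changes under two reflections of weight space. Their composite is translation by $\kappa^2$, which has infinite order, and this is why two groups suffice.

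To extract formulas we study $\sum_\zeta\zeta^{-t}\log_pG(\zeta)$, summed over $p$-power roots of unity, for a quotient $G$ of Iwasawa series. The unit part of $G$ contributes a locally constant function of $t$. A zero $\rho$ contributes a primitive of $\rho^{-t}/t$, which plays the role of Riemann's logarithmic integral. Differentiation in $t$ thus isolates the zeros. Once they are subtracted, the tail of the series gives the unit.

\section{The $p$-adic $L$-function}

We fix embeddings $\overline\Q\subset\mathbb C$ and $\overline\Q\subset\overline\Q_p$. From now on $\log$ denotes the $p$-adic logarithm with $\log p=0$.

Let $H/F$ be a finite abelian extension such that $H$ is a CM field containing $\mu_p$. Put $H_\infty=H(\mu_{p^\infty})$ and $\G=\Gal(H_\infty/F)$. Every totally odd character of $F$ factors through such a group. Let $\Delta$ be the torsion subgroup of $\G$, $d$ its order and $c\in\Delta$ complex conjugation. Choose $\gamma$ with $\G=\Delta\times\Gamma$, where $\Gamma=\gamma^{\Z_p}$. Let $H_m$ be the fixed field of $\Gamma^{p^m}$. The cyclotomic character factors as $\kappa=\omega\ak$, where for $\delta\in\Delta$ and $t\in\Z_p$
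\[
\omega(\delta\gamma^t)=\kappa(\delta),\qquad \ak(\delta\gamma^t)=u^t,\qquad u=\kappa(\gamma).
\]
Here $u\in1+p\Z_p$ and $u\neq1$.

\begin{definition}
Let $j\ge0$. A finite order character $\theta$ of $\G$ has \textbf{level} $m$ if $\theta(\gamma)$ has order $p^m$. It is \textbf{$j$-critical} if $\theta(c)=(-1)^{j+1}$. We write $\Xi_{j,m}$ for the set of $j$-critical characters of level $m$.
\end{definition}

Put $k_m=\Q(\mu_d,\mu_{p^m})$. For $\theta\in\Xi_{j,m}$, the functional equation and the theorem of Klingen and Siegel give
\begin{equation}\label{siegel}
L(\theta,-j)\in k_m^\times,\qquad \sigma L(\theta,-j)=L(\sigma\theta,-j)\quad\text{for }\sigma\in\Gal(k_m/\Q).
\end{equation}

Let $K$ be a finite extension of $\Q_p(\mu_d)$, which we enlarge when convenient, and let $\cO$ be its ring of integers. We use the variable $X=1+T$, and write $\cK$ for the fraction field of $\cO[[X-1]]$. Its elements are meromorphic functions on the disc $|X-1|<1$. We call a continuous character $y:\G\to\overline\Q_p^\times$ odd if $y(c)=-1$.

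\begin{theorem}[Deligne--Ribet \cite{DR}, Cassou-Nogu\`es \cite{CN}]\label{DRthm}
For each odd character $\eta$ of $\Delta$ there is $G_\eta\in\cK^\times$ with the following property. Put $\cL(y)=G_{y|_\Delta}(y(\gamma))$ for odd $y$. Then for all $j\geq0$ and all $j$-critical $\theta$,
\[
\cL(\theta\kappa^j)=L(\theta,-j)\prod_{\fp\mid p}\bigl(1-\theta(\fp)\mathrm N\fp^{\,j}\bigr).
\]
\end{theorem}

In the usual notation, $L_p(s,\chi\omega)=\cL(\chi\ak^{-s})$. Weierstrass preparation gives
\[
G_\eta=P_\eta U_\eta,\qquad P_\eta(X)=\prod_{|\rho-1|<1}(X-\rho)^{\ord_\rho G_\eta},\qquad U_\eta\in K^\times\cdot\cO[[X-1]]^\times .
\]
We write $\cL=PU$ for the resulting factorisation of functions of $y$.

Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$p$ extension of the totally real field $H_\infty^+$ that is unramified outside $p$. Then $V=\mathfrak X\otimes_{\Z_p}\overline\Q_p$ is a finite-dimensional representation of $\G$. We state the main conjecture as an equality of divisors.

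\begin{theorem}[Wiles, Theorem 1.3 of \cite{Wiles}]\label{wiles}
For odd $y\neq\kappa^{-1}$, the order $\ord_y\cL$ is the multiplicity of $y\kappa$ in the semisimplification of $V$. For $y=\kappa^{-1}$ it is this multiplicity minus one.
\end{theorem}

We record the divisor of $\cL$ in the finite sum $Z(g)=\sum_y\ord_y(\cL)\,y(g)^{-1}$. Theorem \ref{wiles} says that
\begin{equation}\label{Z}
Z(g)=\kappa(g)\bigl(\Tr(g^{-1}\mid V)-1\bigr).
\end{equation}

\section{The sums over primes}

Throughout this section $m\geq1$, so that $k_m$ is a CM field.

\begin{definition}
Let $\fl$ be a prime of $k_m$, and choose $h\geq1$ and $x\in k_m$ with $\fl^h=(x)$. The \textbf{weight} of $\fl$ is
\[
\Lambda(\fl)=h^{-1}\log(x/\bar x)\in\overline\Q_p .
\]
\end{definition}

If $\varepsilon$ is a unit of $k_m$, then $\varepsilon/\bar\varepsilon$ is a root of unity, by Kronecker's theorem. So $\Lambda(\fl)$ is independent of the choices. For the same reason, raising to the class number shows that
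\begin{equation}\label{phase}
\log(\alpha/\bar\alpha)=\sum_\fl\ord_\fl(\alpha)\,\Lambda(\fl)\qquad\text{for all }\alpha\in k_m^\times .
\end{equation}

Let $A_{0,m}$ be the class group of $H_m$. For $j\ge1$ let $A_{j,m}$ be the finite group $K_{2j}(\cO_{H_m})$.

\begin{definition}
Let $\theta\in\Xi_{j,m}$. For a prime $\fl\nmid 2dp$ of $k_m$, let $e_j(\theta,\fl)$ be the length at $\fl$ of the largest quotient of $A_{j,m}\otimes_\Z\cO_{k_m}$ on which $\G$ acts by $\theta^{-1}$. For $\fl\mid2dp$ put $e_j(\theta,\fl)=0$.
\end{definition}

Transport of structure gives $e_j(\sigma\theta,\sigma\fl)=e_j(\theta,\fl)$ for $\sigma\in\Gal(k_m/\Q)$. We need the following known consequence of the main conjecture at the primes $\ell\neq p$.

\begin{theorem}\label{lengths}
Let $\theta\in\Xi_{j,m}$. Let $\ell\nmid2dp$ be a prime which is unramified in $H/\Q$ and satisfies $\ell-1\nmid j+1$. Then $\ord_\fl L(\theta,-j)=e_j(\theta,\fl)$ for every $\fl\mid\ell$.
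\end{theorem}

For $j=0$ this is part of the strong Stark conjecture for totally odd characters. It is due to Wiles \cite{Wiles} in the absence of trivial zeros; see \cite{DK1} and \cite{Nickel} for the general case. For $j\geq1$ it follows from \cite{Wiles} and the comparison of $K$-theory with \'etale cohomology; see \cite{Kolster}. That comparison is due to Tate for $j=1$, and follows from the theorem of Rost and Voevodsky in general. Our hypotheses make $\ell$ odd and prime to $[H_m:F]$, and give $H^0(H_m,\Q_\ell/\Z_\ell(j+1))=0$, so there are no correction terms. Note that the excluded primes form a finite set independent of $m$.

\begin{definition}
For $\theta\in\Xi_{j,m}$ and $g\in\G$ put
\[
\Lambda_j(\theta)=\sum_\fl e_j(\theta,\fl)\,\Lambda(\fl),\qquad
S_{j,m}(g)=\sum_{\theta\in\Xi_{j,m}}\theta(g)^{-1}\Lambda_j(\theta).
\]
The \textbf{sum over primes} is the series $\Psi_j(g)=\sum_{m\geq1}S_{j,m}(g)$.
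\end{definition}

Each $S_{j,m}$ is a finite sum and a locally constant function of $g$. It depends only on the prime-to-$p$ part of $A_{j,m}$.

\section{The explicit formula}

The elements of infinite order in $\G$ are those of $\G\setminus\Delta$. For a function $f$ on this set we write
\[
\partial f(\delta\gamma^t)=t\,\frac{d}{dt}f(\delta\gamma^t).
\]

\begin{theorem}\label{zeros}
For every $j\geq0$ the series $\Psi_j$ converges on $\G\setminus\Delta$ to a differentiable function, and
\begin{equation}\label{explicit}
\partial\Psi_j(g)=\kappa(g)^jZ(g)-\kappa(g)^{-j}Z(g^{-1}).
\end{equation}
Consequently, for every $g$ of infinite order,
\begin{equation}\label{trace}
\Tr(g\mid V)=1+\frac{\partial\Psi_1(g)-\kappa(g)\,\partial\Psi_0(g)}{1-\kappa(g)^{-2}} .
\end{equation}
\end{theorem}

\begin{remark}
Since $\G\setminus\Delta$ is dense in $\G$, formula \eqref{trace} determines the semisimplification of $V$, and hence $P$. Letting $g\to1$ gives the $\lambda$-invariant $\dim V$. The theorem has content even when $V=0$. For example, if $F=\Q$, $H=\Q(\mu_p)$ and $p$ is regular, it says that the class groups of the fields $\Q(\mu_{p^m})$ satisfy $\partial\Psi_0=\kappa^{-1}-\kappa$.
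\end{remark}

To find $U$ we remove the contribution of the zeros. For $j$-critical $\theta$ of large level put
\[
\Lambda_j^\flat(\theta)=\Lambda_j(\theta)-\log\frac{P(\theta\kappa^j)}{P(\theta^{-1}\kappa^j)} .
\]
By a measure on $\G\setminus\Delta$ we mean a finitely additive function of compact open subsets which is bounded on the subsets of each one. An integral over $\G\setminus\Delta$ is the limit, as $r\to\infty$, of the integrals over $\G\setminus\Delta\Gamma^{p^r}$.

\begin{theorem}\label{unit}
For every $j\ge0$ there are an integer $m_0$ and a measure $\beta_j$ on $\G\setminus\Delta$ such that
\begin{equation}\label{beta}
\beta_j(g\Gamma^{p^n})=-\frac1{dp^n}\sum_{m>n}\ \sum_{\theta\in\Xi_{j,m}}\theta(g)^{-1}\Lambda_j^\flat(\theta)
\end{equation}
whenever $g=\delta\gamma^t$, $t\neq0$ and $n\geq m_0+\ord_p t$. Put
\[
\nu=\frac{\kappa\beta_1-\beta_0}{\kappa^2-1}.
\]
Then for every odd finite order character $\chi$ of $\G$, every $s\in\Z_p$ and every $k\geq2$,
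\begin{equation}\label{derivs}
\frac{d^k}{ds^k}\log\frac{L_p(s,\chi\omega)}{P(\chi\ak^{-s})}
=\int_{\G\setminus\Delta}\chi\,\ak^{-s}(-\log\kappa)^k\,d\nu .
\end{equation}
\end{theorem}

The two integration constants in \eqref{derivs} can be fixed by two classical $L$-values. Let $L^*$ and $P^*$ be the leading coefficients at $s=0$ of $L_p(s,\chi\omega)$ and $P(\chi\ak^{-s})$.

\begin{corollary}\label{gross}
We have
\[
\log\frac{L^*}{P^*}=2\log\frac{L_p(-1,\chi\omega)}{P(\chi\ak)}-\log\frac{L_p(-2,\chi\omega)}{P(\chi\ak^2)}
+\int_{\G\setminus\Delta}\chi\,(\ak-1)^2\,d\nu .
\]
\end{corollary}

If Gross's regulator $\mathcal R_p(\chi)$ is non-zero, then \cite{DKV} gives
\[
L^*=\mathcal R_p(\chi)\,L(\chi,0)\prod_{\fp\mid p,\ \chi(\fp)\neq1}(1-\chi(\fp)).
\]
The corollary is then a formula for $\log\mathcal R_p(\chi)$, in any rank, in which the $p$-units of $H$ play no part.

We also obtain a relation between consecutive even $K$-groups.

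\begin{corollary}\label{recur}
For all $j\geq1$,
\[
\partial\Psi_{j+1}+\partial\Psi_{j-1}=(\kappa+\kappa^{-1})\,\partial\Psi_j,\qquad
\beta_{j+1}+\beta_{j-1}=(\kappa+\kappa^{-1})\,\beta_j .
\]
\end{corollary}

Finally, the proofs use so little about $\cL$ that they characterise it. Let $\Phi_\eta\in\cK^\times$ be given for each odd character $\eta$ of $\Delta$, and put $\Phi(y)=\Phi_{y|_\Delta}(y(\gamma))$.

\begin{definition}
We say that $\Phi$ is \textbf{$j$-admissible} if there is a finite set $\Sigma$ of rational primes such that, for all large $m$ and all $\theta\in\Xi_{j,m}$,
\begin{enumerate}
\item $\Phi(\theta\kappa^j)\in k_m^\times$ and $\sigma\Phi(\theta\kappa^j)=\Phi((\sigma\theta)\kappa^j)$ for all $\sigma\in\Gal(k_m/\Q)$;
\item $\ord_\fl\Phi(\theta\kappa^j)=e_j(\theta,\fl)$ for all $\fl$ not above $\Sigma$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{unique}
The function $\cL$ is $j$-admissible for all $j\ge0$. If $\Phi$ is $0$-admissible and $1$-admissible, then for each $\eta$ there are $c_\eta\in K^\times$ and $a_\eta\in\Z_p$ with $\Phi_\eta=c_\eta X^{a_\eta}G_\eta$.
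\end{theorem}

The first assertion can be proved at once. The inertia groups above $p$ are open in $\G$. Hence a character of large level is ramified at every $\fp\mid p$, and $\cL(\theta\kappa^j)=L(\theta,-j)$. Now apply \eqref{siegel} and Theorem \ref{lengths}. The remaining statements are proved in \S\ref{conclusion}.

\subsection{Reduction to sums over roots of unity}

For $G\in\cK^\times$ and $t\in\Z_p$ put
\[
T_m(G,t)=\sum_{\zeta\text{ of order }p^m}\zeta^{-t}\log G(\zeta).
\]
This is defined for all large $m$, and $T_m(G_1G_2,t)=T_m(G_1,t)+T_m(G_2,t)$. Given $\Phi$ and a character $\eta$ of $\Delta$ with $\eta(c)=(-1)^{j+1}$, define
\begin{equation}\label{R}
R_{\eta,j}(X)=\frac{\Phi_{\eta\omega^j}(u^jX)}{\Phi_{\eta^{-1}\omega^j}(u^jX^{-1})}\in\cK^\times .
\end{equation}
If $\theta|_\Delta=\eta$ and $\theta(\gamma)=\zeta$, then $R_{\eta,j}(\zeta)=\Phi(\theta\kappa^j)/\Phi(\theta^{-1}\kappa^j)$.

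\begin{proposition}\label{reduction}
Let $\Phi$ be $j$-admissible. There is $m_0\geq1$ such that, for all $\delta\in\Delta$, $t\neq0$ and $m>m_0+\ord_pt$,
\[
S_{j,m}(\delta\gamma^t)=\sum_{\eta(c)=(-1)^{j+1}}\eta(\delta)^{-1}\,T_m(R_{\eta,j},t).
\]
\end{proposition}

\begin{proof}
Let $k_\infty=\bigcup_mk_m$. The decomposition group of any rational prime $\ell$ is open in $\Gal(k_\infty/\Q)$. For $\ell=p$ this follows from ramification, and otherwise from the fact that $\ell$ has infinite order in $\Z_p^\times$. Choose $m_0\geq\max(1,\ord_pd)$ so that admissibility applies from level $m_0$ onwards and $\Gal(k_\infty/k_{m_0})$ fixes every prime above $\Sigma$.

Put $g=\delta\gamma^t$ and $i=\ord_pt$. For $\theta\in\Xi_{j,m}$ let
\[
f(\theta,\fl)=\ord_\fl\Phi(\theta\kappa^j)-e_j(\theta,\fl).
\]
This vanishes unless $\fl$ lies above $\Sigma$, and $f(\sigma\theta,\sigma\fl)=f(\theta,\fl)$. The complex conjugate of $\Phi(\theta\kappa^j)$ is $\Phi(\theta^{-1}\kappa^j)$. So by \eqref{phase}, the right side of the proposition exceeds the left side by
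\[
\sum_{\fl\text{ above }\Sigma}\Lambda(\fl)\sum_{\theta\in\Xi_{j,m}}\theta(g)^{-1}f(\theta,\fl).
\]

We show that each inner sum is zero. Let $\psi$ be a character of $\G/\Delta$ of order $p^{i+1}$. Then $\psi(g)\neq1$, and multiplication by $\psi$ permutes $\Xi_{j,m}$ because $m>i+1$. Since $m-i-1\geq m_0$, the group $\Gal(k_m/k_{m-i-1})$ fixes $\mu_d$ and $\fl$, and the orbit of $\theta(\gamma)$ under it is $\theta(\gamma)\mu_{p^{i+1}}$. Thus $\theta\psi=\sigma\theta$ for some $\sigma$ with $\sigma\fl=\fl$, and so $f(\theta\psi,\fl)=f(\theta,\fl)$. The inner sum is therefore unchanged on multiplication by $\psi(g)^{-1}$, and must vanish.
\end{proof}

\subsection{Sums over roots of unity}

This subsection contains no arithmetic. We begin with units. For $W\in K^\times\cdot\cO[[X-1]]^\times$, let $\mu_W$ be the $\cO$-valued measure on $\Z_p$ with
\[
\int X^x\,d\mu_W(x)=X\,W'(X)/W(X),
\]
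and let $\nu_W$ be the measure $x^{-1}\mu_W$ on $\Z_p\setminus\{0\}$.

The power series $\log W$ converges on $|X-1|<1$. By Amice's theorem \cite{Amice} it equals $\int X^xd\tilde\nu_W$ for a unique locally analytic distribution $\tilde\nu_W$ on $\Z_p$. Applying $X\,d/dX$ gives $x\tilde\nu_W=\mu_W$. Hence $\tilde\nu_W$ and $\nu_W$ agree away from $0$. Moreover, if $f$ is locally analytic and $f(0)=f'(0)=0$, then
\begin{equation}\label{improper}
\int f\,d\tilde\nu_W=\int\frac{f(x)}x\,d\mu_W=\lim_{r\to\infty}\int_{\Z_p\setminus p^r\Z_p}f\,d\nu_W,
\end{equation}
because $\mu_W$ is bounded and $f(x)/x\to0$ as $x\to0$.

\begin{lemma}\label{unitlemma}
If $p^n\nmid t$, then
\[
\sum_{m>n}T_m(W,t)=-\sum_{\zeta\in\mu_{p^n}}\zeta^{-t}\log W(\zeta)=-p^n\,\nu_W(t+p^n\Z_p).
\]
\end{lemma}

\begin{proof}
For $M\geq n$, Fourier inversion on $\Z/p^M\Z$ gives
\[
\sum_{\zeta\in\mu_{p^M}}\zeta^{-t}\log W(\zeta)=p^M\nu_W(t+p^M\Z_p).
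\]
The right side has absolute value at most $|p^M/t|$, so it tends to $0$. Subtract the case $M=n$ and let $M\to\infty$.
\end{proof}

\begin{lemma}\label{converge}
For $G\in\cK^\times$ and $t\neq0$ we have $T_m(G,t)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{unitlemma} and Weierstrass preparation we may assume that $G=X-\rho$, with $\rho\in K$ and $|\rho-1|<1$. Let $N=p^{1+\ord_pt}$, and assume that $\mu_N\subset K$. Let $m$ be large and let $\zeta$ run over the roots of unity of order $p^m$. For $\xi\in\mu_N$ we have $\sum_\zeta\zeta^{-t}\log(\xi\zeta-\rho)=\xi^tT_m(G,t)$. Since $\sum_\xi\xi^t=0$, it follows that
\[
N\,T_m(G,t)=-\sum_{\xi\in\mu_N}\sum_\zeta\zeta^{-t}\log\Bigl(1+\frac{\zeta(\xi-1)}{\zeta-\rho}\Bigr).
\]
As $m\to\infty$ we have $|\zeta-\rho|=|\zeta-1|\to1$, so these logarithms are bounded independently of $m$. Each inner sum is thus a sum of traces of bounded elements from $K(\mu_{p^m})$ to $K$. The different of this extension has $p$-adic valuation at least $m-O(1)$, so the traces tend to $0$.
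\end{proof}

The use of the different here follows Tate \cite{Tate}. The next proposition is the source of the sum over zeros. Its case $G=X-1$ is a limiting form of Gauss's formula for the digamma function, whose $p$-adic version is due to Diamond \cite{Diamond}.

\begin{proposition}\label{key}
Let $G\in\cK^\times$ and let $n$ be large. The function $I_G(t)=\sum_{m>n}T_m(G,t)$ is differentiable on $\Z_p\setminus\{0\}$, and
\[
t\,I_G'(t)=\sum_{|\rho-1|<1}\ord_\rho(G)\,\rho^{-t}.
\]
\end{proposition}

\begin{proof}
Fix $t\neq0$. Increasing $n$ changes $I_G$ by a locally constant function. We may therefore assume that $p^n\nmid t$, and that the zeros and poles of $G$ lie in the open disc $D$ about $1$ of radius $|\zeta_{p^{n+1}}-1|$, where $\zeta_{p^{n+1}}$ has order $p^{n+1}$. Both sides are additive in $G$, so there are three cases.

\emph{Units.} If $G\in K^\times\cdot\cO[[X-1]]^\times$, then $I_G$ is locally constant by Lemma \ref{unitlemma}, and both sides vanish.

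\emph{The case $G=X-1$.} For $b\in1+p^n\Z_p$ put $W_b=(X^{1/b}-1)/(X-1)$, a unit of $\Z_p[[X-1]]$. Replacing $\zeta$ by $\zeta^{1/b}$ shows that
\[
T_m(X-1,bt)-T_m(X-1,t)=T_m(W_b,t).
\]
Now $W_b(1)=1/b$, and $W_b(\zeta)=1$ for all other $\zeta\in\mu_{p^n}$. Lemma \ref{unitlemma} gives $I_{X-1}(bt)-I_{X-1}(t)=\log b$. Hence $I_{X-1}'(t)=1/t$.

\emph{The case $G=X-\rho$.} Let $t'\equiv t\pmod{p^n}$. For $M>n$ consider
\[
E_M(Y)=\sum_{\zeta\in\mu_{p^M}\setminus\mu_{p^n}}(\zeta^{-t'}-\zeta^{-t})\log\frac{\zeta-Y}{\zeta-1}.
\]
This is given by a convergent power series in $Y-1$ on $D$, and $E_M(1)=0$. Writing $J=I_{X-\rho}-I_{X-1}$, we have $E_M(\rho)\to J(t')-J(t)$. Let $a,a'\in\{1,\dots,p^M\}$ be congruent to $-t,-t'$ modulo $p^M$. Since $\zeta^{a'}=\zeta^a$ for $\zeta\in\mu_{p^n}$, partial fractions give
\[
E_M'(Y)=\sum_{\zeta\in\mu_{p^M}}\frac{\zeta^{a'}-\zeta^a}{Y-\zeta}
=\frac{Y^{a'}-Y^a}{Y}\cdot\frac{p^M}{Y^{p^M}-1}.
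\]
Consider a closed disc about $1$ in $D$. Its Gauss norm is multiplicative, so it extends to the field of fractions and division is continuous. In this norm $Y^a\to Y^{-t}$, $Y^{a'}\to Y^{-t'}$ and $(Y^{p^M}-1)/p^M\to\log Y$. Therefore
\[
\lim_{M\to\infty}E_M'(Y)=\frac{Y^{-t'}-Y^{-t}}{Y\log Y},
\qquad
\lim_{t'\to t}\frac1{t'-t}\cdot\frac{Y^{-t'}-Y^{-t}}{Y\log Y}=-Y^{-t-1},
\]
uniformly on every such disc. Termwise integration from $1$ is a continuous map from the analytic functions on a closed disc to those on any strictly smaller one. We may thus integrate both limits from $1$ to $\rho$, obtaining
\[
J'(t)=\frac{\rho^{-t}-1}{t}.
\]
Adding the previous case gives $I_{X-\rho}'(t)=\rho^{-t}/t$.
\end{proof}

\subsection{Proofs of the main results}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{zeros}]
Apply Proposition \ref{reduction} with $\Phi=\cL$. Convergence follows from Lemma \ref{converge}. Near a given $g=\delta\gamma^t$ the number $\ord_pt$ is constant, and the finitely many terms not covered by Proposition \ref{reduction} are locally constant. So Proposition \ref{key} gives
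\[
\partial\Psi_j(g)=\sum_\eta\sum_\rho\ord_\rho(R_{\eta,j})\,\eta(\delta)^{-1}\rho^{-t}.
\]
Identify the pair $(\eta,\rho)$ with the character $z$ of $\G$ such that $z|_\Delta=\eta$ and $z(\gamma)=\rho$. Then $\eta(\delta)^{-1}\rho^{-t}=z(g)^{-1}$, and by \eqref{R}
\[
\ord_\rho(R_{\eta,j})=\ord_{z\kappa^j}\cL-\ord_{z^{-1}\kappa^j}\cL .
\]
The substitutions $y=z\kappa^j$ in the first term and $y=z^{-1}\kappa^j$ in the second give \eqref{explicit}. It follows that
\[
\partial\Psi_1(g)-\kappa(g)\,\partial\Psi_0(g)=\bigl(\kappa(g)-\kappa(g)^{-1}\bigr)Z(g^{-1}).
\]
By \eqref{Z} the right side is $(1-\kappa(g)^{-2})(\Tr(g\mid V)-1)$. As $\kappa(g)^2\neq1$ for $g\notin\Delta$, this proves \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
Define a measure $\nu^\circ$ on $\G\setminus\Delta$ by
\[
\nu^\circ(\delta\gamma^B)=\frac1d\sum_{\eta\text{ odd}}\eta(\delta)^{-1}\nu_{U_\eta}(B)
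\]
for compact open $B\subset\Z_p\setminus\{0\}$. We will show that $\nu=\nu^\circ$. Write $\#$ for push-forward under inversion, in $\G$ or in the additive group $\Z_p$.

For $\eta(c)=(-1)^{j+1}$ put
\[
W_{\eta,j}(X)=\frac{U_{\eta\omega^j}(u^jX)}{U_{\eta^{-1}\omega^j}(u^jX^{-1})}.
\]
Let $m_0$ be as in Proposition \ref{reduction} for $\Phi=\cL$. Subtracting the terms that come from $P$, we find for $m>m_0+\ord_pt$ that
\[
\sum_{\theta\in\Xi_{j,m}}\theta(g)^{-1}\Lambda_j^\flat(\theta)=\sum_\eta\eta(\delta)^{-1}T_m(W_{\eta,j},t).
\]
By Lemma \ref{unitlemma}, the right side of \eqref{beta} converges and equals
\[
\frac1d\sum_\eta\eta(\delta)^{-1}\nu_{W_{\eta,j}}(t+p^n\Z_p).
\]
Replacing $W(X)$ by $W(u^jX)$ multiplies $\nu_W$ by $u^{jx}$. Replacing it by $W(X^{-1})$ changes $\nu_W$ to $\nu_W^\#$. Hence
\[
\nu_{W_{\eta,j}}=u^{jx}\nu_{U_{\eta\omega^j}}-\bigl(u^{jx}\nu_{U_{\eta^{-1}\omega^j}}\bigr)^\# .
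\]
Sum over $\eta$ and use $\kappa(\delta\gamma^x)=\omega(\delta)u^x$. We see that \eqref{beta} holds for the measure
\begin{equation}\label{betanu}
\beta_j=\kappa^j\nu^\circ-(\kappa^j\nu^\circ)^\#=\kappa^j\nu^\circ-\kappa^{-j}(\nu^\circ)^\# .
\end{equation}
Thus $\kappa\beta_1-\beta_0=(\kappa^2-1)\nu^\circ$, and so $\nu=\nu^\circ$.

Finally, let $\eta=\chi|_\Delta$ and $\zeta=\chi(\gamma)$. Then
\begin{equation}\label{logU}
\log U(\chi\ak^{-s})=\int\zeta^xu^{-sx}\,d\tilde\nu_{U_\eta}(x).
\end{equation}
Differentiating $k$ times multiplies the integrand by $(-x\log u)^k$, which vanishes to order at least two at $x=0$. Formula \eqref{derivs} now follows from \eqref{improper} and the definition of $\nu^\circ$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{gross} and \ref{recur}]
We have $U(\chi)=L^*/P^*$. The values $L_p(-1,\chi\omega)$ and $L_p(-2,\chi\omega)$ are non-zero, by Theorem \ref{DRthm} and \eqref{siegel}. Taking $s=0,-1,-2$ in \eqref{logU} gives
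\[
\log U(\chi)-2\log U(\chi\ak)+\log U(\chi\ak^2)=\int\zeta^x(u^x-1)^2\,d\tilde\nu_{U_\eta}(x).
\]
Corollary \ref{gross} follows from \eqref{improper}. Corollary \ref{recur} follows from \eqref{explicit} and \eqref{betanu}, because both $\kappa^j$ and $\kappa^{-j}$ satisfy the stated recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The proofs of \eqref{explicit} and \eqref{betanu} for a given $j$ used only that $\cL$ is $j$-admissible. They therefore apply to $\Phi$ for $j=0,1$. The two cases of \eqref{explicit} show that $\Phi$ and $\cL$ have the same function $Z$ on $\G\setminus\Delta$, and hence on $\G$ by continuity. By linear independence of characters they have the same divisor, and so the same $P$.

It follows from \eqref{beta} that they have the same $\beta_0$ and $\beta_1$, and from \eqref{betanu} that they have the same $\nu^\circ$. Thus $W=\Phi_\eta/G_\eta$ lies in $K^\times\cdot\cO[[X-1]]^\times$ and satisfies $\nu_W=0$. The bounded measure $\mu_W$ is then a multiple of the Dirac measure at $0$. In other words, $XW'/W$ is a constant $a$, so $W=W(1)X^a$. The binomial series $X^a$ has coefficients in $\cO$, so it defines an endomorphism of the formal multiplicative group. That group has endomorphism ring $\Z_p$, whence $a\in\Z_p$.
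\end{proof}

\appendix
\section{Appendix: The limits of the characterisation}

We give examples showing that neither the hypotheses nor the form of the conclusion of Theorem \ref{unique} can be improved in the obvious ways.

\emph{One weight does not suffice.} Take $\Phi_\eta=(1+X)G_\eta$ for all $\eta$. For $\zeta$ of order $p^m>1$, the number $1+\zeta$ is a global unit. Hence $\Phi$ is $0$-admissible, and $\Phi(\theta)$ even generates the same ideal as $\cL(\theta)$. But $1+X$ is not of the form $cX^a$. Similarly $\Phi_\eta=(X-1)G_\eta$ is $0$-admissible, since $\zeta-1$ is a $p$-unit, and its divisor differs from that of $\cL$. So admissibility for the class groups alone fixes neither the unit nor the zeros.

\emph{The factor $cX^a$ cannot be omitted.} If $\Phi$ is $j$-admissible, then so is $c\,\Phi$ for any $c\in\Q^\times$. The case $c=p$ shows that the $\mu$-invariant is not detected. Next choose a prime $\ell\neq p$, an integer $N\geq1$ and $a\in\Z_p$ with $u^a=\ell^N$. Then $a\neq0$, and the value of $X^a$ at $u^j\zeta$ is $\ell^{Nj}\zeta^a$. Multiplication by $X^a$ therefore preserves $j$-admissibility for every $j$, once $\ell$ is added to $\Sigma$.

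\end{document}
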